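\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\sT{{\sf T}}
\def\sF{{\sf F}}
\def\sQ{{\sf Q}}
\def\sL{{\sf L}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}
\def\bX{{\bf X}}
\def\hx{\widehat{x}}
\def\hX{\widehat{X}}
\def\d{{\rm d}}
\def\tr{{\rm tr}}
\def\<{\langle}
\def\>{\rangle}

\title{Bayes-optimal Tracking of a Drifting Spike}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the filtering problem for a low-rank spike whose rows evolve as independent
Markov chains and which is observed in continuous time through Gaussian noise.
The setting includes sparse PCA with a moving support and a Gaussian version of
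dynamic community detection. We give a single-letter formula for the steady-state
error of the optimal filter in the high-dimensional limit. We then prove that, when
the initial state is known, Approximate Message Passing (AMP) attains the Bayes error
for every chain, every rank, every horizon and every signal-to-noise ratio.
The hard phase of the static problem therefore does not occur in tracking, although
the statistical value of the initial state vanishes as time goes on.
\end{abstract}

\section{Introduction}

Consider $n$ hidden Markov chains that are observed only through noisy pairwise products.
Fix a finite set $\cS$, an irreducible generator $\sL$ on $\cS$ with stationary law $\pi$,
and a map $x:\cS\to\R^r$ with $\|x(s)\|\le1$. Let $S_1,\dots,S_n$ be independent
stationary chains with generator $\sL$, and let $\bX(t)\in\R^{n\times r}$ have rows
$X_i(t)=x(S_i(t))$. The data follow the \emph{dynamic spiked Wigner} model
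\begin{align}
 \d Y(t)=\sqrt{\frac{\lambda}{n}}\,\bX(t)\bX(t)^\sT\,\d t+\d W(t). \label{eq:model}
\end{align}
Here $W$ is symmetric and independent of the chains. Its entries $(W_{ij})_{i\le j}$ are
independent Brownian motions, of variance $t$ off the diagonal and $2t$ on it.
Our only further assumption is that $X_i(t)$ has a nonsingular covariance matrix.
Taking $x(\cS)=\{0,1\}$ or $\{0,\pm1\}$ gives sparse PCA with a moving support.
Taking the vertices of a regular simplex gives $r+1$ communities with changing memberships.

We write $\|\cdot\|$ and $\<\cdot,\cdot\>$ for the Frobenius norm and inner product.
The symbols $S$ and $X=x(S)$ denote one generic chain, and $\rho=\E\{X(t)X(t)^\sT\}$.
The goal is to estimate the present signal from past data. With observations going back
to time $-\infty$, the smallest possible error is
\begin{align*}
 \sF_n(\lambda)=\frac1{n^2}\,\E\big\|\bX(0)\bX(0)^\sT-
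 \E\{\bX(0)\bX(0)^\sT\mid \d Y(t),\,t\le0\}\big\|^2 .
\end{align*}
The filter that attains it is a probability vector on $|\cS|^n$ states. We express its
error through the filtering problem for a \emph{single} chain,
\begin{align}
 \d y(t)=\gamma^{1/2}X(t)\,\d t+\d B(t), \label{eq:single}
\end{align}
where $\gamma\succeq0$ is an $r\times r$ matrix and $B$ is a standard Brownian motion
in $\R^r$. Let $e(\gamma)=\E\,{\rm Cov}(X(0)\mid \d y(t),\,t\le0)$ be the steady-state
error covariance of the Wonham filter \cite{wonham} for \eqref{eq:single}, and define
\begin{align}
 \sF(\lambda)=\min_{0\preceq q\preceq\rho}\Big\{\|\rho-q\|^2+2\<q,e(\lambda q)\>\Big\}.
 \label{eq:formula}
\end{align}

\begin{theorem}\label{thm:intro}
The function $\sF$ is continuous on $(0,\infty)$, and the following hold for every $\lambda>0$.
\begin{enumerate}
\item[(a)] $\lim_{n\to\infty}\sF_n(\lambda)=\sF(\lambda)$.
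\item[(b)] Suppose that each initial state $S_i(0)$ is disclosed independently with
probability $1-\eta$, where $\eta\in[0,1)$. For all $T,\varepsilon>0$, AMP estimates
$\bX(T)\bX(T)^\sT$ from these states and the data on $[0,T]$ in $O(n^2)$ operations,
with limiting error at most $\sF((1-\eta)\lambda)+2\eta+\varepsilon$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} below says more for $\eta=0$: AMP matches the Bayes error at each
finite horizon, for smoothing as well as for filtering.

\begin{remark}
The bound in (b) does not depend on $T$. Yet disclosing all initial states lowers the
Bayes error at time $T$ by at most $4H(\pi)/(\lambda T)$, where $H$ is Shannon entropy;
see \eqref{eq:forget}. The lasting benefit of the initial condition is thus computational.
\end{remark}

\begin{remark}
Let $q_*$ attain the minimum in \eqref{eq:formula} and put $\tilde q=\rho-e(\lambda q_*)$. Then
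$\sF(\lambda)=\|\rho\|^2-\|\tilde q\|^2+\|q_*-\tilde q\|^2$. The first two terms are the error
obtained by filtering each chain at the constant signal-to-noise ratio $\lambda q_*$.
The last term is a correction, which arises because the recent states of the other chains
are known less accurately than their older states.
\end{remark}

\subsection*{Background and Motivation}

For a spike that does not move, the limiting Bayes error is determined by the global
minimizer of a potential \cite{barbier,lelarge}. AMP stops at the first stationary point
that it meets. When the two differ there is a \emph{hard phase}. This happens for very sparse
signals and for many communities \cite{lesieur}, and constant-degree polynomial estimators
provably do no better than AMP in the rank-one model \cite{mw}.

Two questions arise once the spike moves: what is the error of the optimal filter, and can
it be reached efficiently? Ghasemian, Zhang, Clauset, Moore and Peel \cite{ghasemian}
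used the cavity method to predict a detectability threshold for block models with
Markov labels. The closest rigorous work concerns a \emph{fixed number of snapshots}.
Reeves \cite{reeves} and Yang, Lin and Sen \cite{yls} express the mutual information of such
multi-view models as an optimization over the overlaps of all the snapshots.
State evolution for the corresponding AMP is proved in \cite{rr,yls}, and it gives Bayes
optimality \emph{provided} that the recursion converges to the global optimizer.
Spectral thresholds are studied in \cite{ysl}. To our knowledge, these works leave open both
the steady-state filtering error and the existence of an efficient optimal filter in the
parameter range where the potential has several local minima. We settle the first question
for model \eqref{eq:model}, and the second for a known initial state.

An example shows what is gained. Let $r=1$, and redraw each state at rate one from the law
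with masses $1-\theta,\theta/2,\theta/2$ at $0,1,-1$. Take $\lambda=c/\theta^2$ with $c<1$ fixed.
Without the initial states, state evolution has a zero fixed point. Its formal linearization
there is convolution with $\lambda\theta^2e^{-2|t|}$, a kernel of mass $c$, so the usual stability
criterion predicts that AMP learns nothing. (We do not use this prediction.)
On the other hand, $q=\theta$ in \eqref{eq:formula} gives $\sF(\lambda)\le2\theta\,e(c/\theta)$.
Each chain changes state at average rate at most $2\theta$, and the estimator of
Section \ref{sec:info} gives $e(c/\theta)=O(\theta^2\log(1/\theta))$. Hence AMP, started from
the initial states, tracks the spike with relative error $O(\theta\log(1/\theta))$ at every horizon.

\subsection*{Other related work}

We identify the error of AMP with the Bayes error by comparing areas under the two curves.
This technique is due to Deshpande and Montanari \cite{dm} for spiked matrices, and goes back
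to area theorems in coding \cite{mmu}. In \cite{dm}, uniqueness of the fixed point is a
restriction on the sparsity. Here we prove that it always holds.

The reason is related to \emph{threshold saturation} in spatially coupled codes and sensing
matrices \cite{kru,djm,yedla}, which was applied to spiked matrices in \cite{barbier}.
Those systems are designed with a seed and a long coupling window, and approach optimality as
the window and the chain grow. In \eqref{eq:model} the coupling comes from the prior, and
optimality is exact for every mixing rate and horizon. We use the sliding method of Berestycki
and Nirenberg \cite{bn}; shift comparisons and potential functions also appear in the
works on spatial coupling just cited. Message passing for time-varying sparse signals was
developed, for linear measurements, by Ziniel and Schniter \cite{zs}.

\subsection*{Organization}
Section \ref{sec:alg} describes the algorithm and states the finite-horizon theorem.
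Section \ref{sec:proof} proves that theorem, and Section \ref{sec:steady} deduces
Theorem \ref{thm:intro}.

\section{Algorithm and main results}\label{sec:alg}

Fix a horizon $T$. Let $V_i$ equal $S_i(0)$ with probability $1-\eta$ and an erasure
symbol otherwise. Let $V$ be the corresponding variable for the generic chain.

\subsection{Approximate Message Passing}

Take $L$ to be a power of two, and put $\delta=T/L$, $t_\ell=\ell\delta$ and
$I_\ell=(t_{\ell-1},t_\ell]$. The algorithm reads the $L$ matrices
$A_\ell=(Y(t_\ell)-Y(t_{\ell-1}))/\sqrt{n\delta}$. Its iterates
$\hx^k_\ell,u^k_\ell,z^k_\ell$ are $n\times r$ matrices, and a second subscript $i$ denotes a row.
Start from $\hx^0_{\ell,i}=\E\{X(t_\ell)\mid V=V_i\}$ and $u^{-1}_\ell=0$. For $k\ge0$ set
\begin{align}
\begin{split}
 u^k_\ell&=\hx^k_\ell\,(\nu^k_\ell)^{-1/2},\\
 z^{k+1}_\ell&=A_\ell u^k_\ell-u^{k-1}_\ell(b^k_\ell)^\sT,\\
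 \hx^{k+1}_{\ell,i}&=f^{k+1}_\ell\big(z^{k+1}_{1,i},\dots,z^{k+1}_{L,i};V_i\big).
\end{split}\label{eq:amp}
\end{align}
The denoiser is the posterior mean
\begin{align}
 f^{k+1}_\ell(z;v)=\E\big\{X(t_\ell)\,\big|\,V=v,\ 
 (\lambda\delta\nu^k_j)^{1/2}X(t_j)+G_j=z_j\text{ for all }j\le L\big\},\label{eq:denoiser}
\end{align}
where the $G_j$ are independent standard Gaussian vectors in $\R^r$. It is computed by the
forward--backward algorithm, and it is bounded and Lipschitz in $z$. The $r\times r$ matrices
$\nu^k_\ell,b^k_\ell$ are defined below and do not depend on $n$. Each iteration therefore
takes $O(Ln^2)$ operations. For $t\in I_\ell$ (with $\ell=1$ if $t=0$), the error is
\begin{align*}
 {\sf MSE}^{k,L}_n(t)=\frac1{n^2}\,\E\big\|\hx^k_\ell(\hx^k_\ell)^\sT-\bX(t)\bX(t)^\sT\big\|^2 .
\end{align*}

\subsection{State evolution}

Set $\hX^0_\ell=\E\{X(t_\ell)\mid V\}$ and $b^0_\ell=0$, and define recursively
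\begin{align}
\begin{split}
 \nu^k_\ell&=\E\{\hX^k_\ell(\hX^k_\ell)^\sT\},\qquad U^k_\ell=(\nu^k_\ell)^{-1/2}\hX^k_\ell,\\
 Z^{k+1}_\ell&=\sqrt{\lambda/\delta}\int_{I_\ell}\E\{U^k_\ell X(t)^\sT\}\,X(t)\,\d t+G_\ell,\\
 \hX^{k+1}_\ell&=f^{k+1}_\ell(Z^{k+1};V).
\end{split}\label{eq:se}
\end{align}
For $k\ge1$, let $b^k_\ell$ be the expected Jacobian of $U^k_\ell$ with respect to $Z^k_\ell$.
We will see that, for each $k$, the matrices $\nu^k_\ell$ are invertible once $L$ is large.

The recursion simplifies as $L\to\infty$. Call a bounded measurable map $\gamma$ from $[0,T]$
to positive semidefinite matrices a \emph{profile}. Run the channel \eqref{eq:single} on
$[0,T]$ with $\gamma=\gamma(t)$, and put
\begin{align*}
 \sQ^\eta_T[\gamma](t)=\E\{m(t)m(t)^\sT\},\qquad m(t)=\E\{X(t)\mid V,\,y_{[0,T]}\}.
\end{align*}
We omit the superscript when $\eta=0$. The limiting recursion is
\begin{align}
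 q^0=\sQ^\eta_T[0],\qquad q^{k+1}=\sQ^\eta_T[\lambda q^k].\label{eq:secont}
\end{align}

\subsection{Main Result}

Let $\eta=0$. For $0\le t\le T$, define the Bayes error and the mutual information
\begin{align*}
 M_n(\lambda;t,T)&=\frac1{n^2}\,\E\big\|\bX(t)\bX(t)^\sT-
   \E\{\bX(t)\bX(t)^\sT\mid (S_i(0))_{i\le n},\,Y_{[0,T]}\}\big\|^2,\\
 I_n(\lambda,T)&=\frac1n\,I\big((S_i)_{i\le n};Y_{[0,T]}\,\big|\,(S_i(0))_{i\le n}\big).
\end{align*}
For a single chain put $i_T(\gamma)=I(S;y_{[0,T]}\mid S(0))$, and define the potential
\begin{align*}
 \cP_\lambda(\gamma)=\frac1{4\lambda}\int_0^T\|\lambda\rho-\gamma(t)\|^2\,\d t+i_T(\gamma),
 \qquad \Phi(\lambda,T)=\inf_{\gamma\text{ continuous}}\cP_\lambda(\gamma).
\end{align*}

\begin{theorem}\label{thm:main}
Let $\eta=0$. For all $\lambda,T>0$, the equation $q=\sQ_T[\lambda q]$ has exactly one
solution $q_{\lambda,T}$. For every $t\in[0,T]$,
\begin{align*}
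 \lim_{n\to\infty}M_n(\lambda;t,T)
 =\lim_{k\to\infty}\lim_{L\to\infty}\lim_{n\to\infty}{\sf MSE}^{k,L}_n(t)
 =\|\rho\|^2-\|q_{\lambda,T}(t)\|^2 .
\end{align*}
Moreover, $I_n(\lambda,T)\to\Phi(\lambda,T)$.
\end{theorem}

\begin{remark}
We note the limits of these results. The parameters $k$ and $L$ depend on $T$, and the
algorithmic statements take $n\to\infty$ at fixed $T$. We make no claim about efficient
estimation when no initial state is disclosed. Continuous time is essential: if the states
are independent from one snapshot to the next, each snapshot is a static problem, and
the initial state is of no use.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use two identities for a Gaussian channel $\d y=\sqrt s\,\xi(t)\,\d t+\d B$ whose bounded
vector input $\xi$ is independent of $B$. The mutual information on $[0,T]$ equals $s/2$ times
the integrated filtering error of $\xi$ \cite{duncan}. Its derivative in $s$ equals $1/2$ times
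the integrated smoothing error \cite{gsv}. Applied conditionally on the initial states, they give
\begin{align}
 I_n(\lambda,T)=\frac\lambda4\int_0^TM_n(\lambda;t,t)\,\d t
 =\frac14\int_0^\lambda\!\!\int_0^TM_n(s;t,T)\,\d t\,\d s.\label{eq:immse}
\end{align}
The theorem rests on three propositions.

\begin{proposition}\label{prop:amp}
For all $\eta\in[0,1)$, $k\ge0$ and $t\in[0,T]$, with $q^k$ as in \eqref{eq:secont},
\[
 \lim_{L\to\infty}\lim_{n\to\infty}{\sf MSE}^{k,L}_n(t)=\|\rho\|^2-\|q^k(t)\|^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:unique}
Let $\eta=0$. The equation $q=\sQ_T[\lambda q]$ has a unique solution $q_{\lambda,T}$, and
$q^k\to q_{\lambda,T}$ uniformly. The matrix $q_{\lambda,T}(t)$ is continuous in $(\lambda,t)$
and non-increasing in $t$ in the positive semidefinite order. Further,
\begin{align}
 \Phi(\lambda,T)=\cP_\lambda(\lambda q_{\lambda,T})
 =\frac14\int_0^\lambda\!\!\int_0^T\big(\|\rho\|^2-\|q_{s,T}(t)\|^2\big)\,\d t\,\d s.\label{eq:area}
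\end{align}
\end{proposition}

\begin{proposition}\label{prop:info}
For fixed $T$, there is a function $\varepsilon(\lambda)$, tending to zero as $\lambda\to\infty$,
such that $\liminf_{n\to\infty}I_n(\lambda,T)\ge\Phi(\lambda,T)-\varepsilon(\lambda)$.
\end{proposition}

Assuming these, set $D_n(s,t)=\|\rho\|^2-\|q_{s,T}(t)\|^2-M_n(s;t,T)$. No estimator beats the
Bayes error, so Propositions \ref{prop:amp} and \ref{prop:unique} give $\liminf_nD_n\ge0$
pointwise. The negative part of $D_n$ therefore tends to zero in $L^1$ on bounded sets.
For $\Lambda>\lambda$, equations \eqref{eq:immse} and \eqref{eq:area} and
Proposition \ref{prop:info} now give
\begin{align*}
 \limsup_{n\to\infty}\int_0^\lambda\!\!\int_0^T|D_n|
 \le\limsup_{n\to\infty}\int_0^\Lambda\!\!\int_0^TD_n
 =4\limsup_{n\to\infty}\big(\Phi(\Lambda,T)-I_n(\Lambda,T)\big)\le4\varepsilon(\Lambda).
\end{align*}
Letting $\Lambda\to\infty$ shows that $D_n\to0$ in $L^1$ on bounded sets. In particular
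$I_n\to\Phi$.

It remains to pass to pointwise convergence. Let $\kappa=\max_s|\sL(s,s)|$ be the largest jump
rate. The product $\<X_i,X_j\>$ is stationary, is bounded by one, and changes between times
$t$ and $t'$ with probability at most $2\kappa|t-t'|$. Hence $M_n(s;t,T)$ is $8\kappa$-Lipschitz
in $t$. It is also non-increasing in $s$, and $q_{s,T}(t)$ is continuous.
If $D_n(\lambda,t_0)\ge a>0$ along a subsequence, it follows that $D_n\ge a/2$ on a fixed
rectangle of points with $s\ge\lambda$ and $t$ near $t_0$. This contradicts convergence in $L^1$,
and the theorem is proved.\qed

\subsection{The single-chain channel}

\begin{lemma}\label{lem:single}
Let $\eta\in[0,1)$, and let $\gamma,\gamma'$ be profiles.
\begin{enumerate}
\item[(i)] If $\gamma\preceq\gamma'$, then
$0\prec\sQ^\eta_T[\gamma](t)\preceq\sQ^\eta_T[\gamma'](t)\preceq\rho$. Extending the horizon can
only increase this matrix. Also, $\sQ^\eta_T[\gamma]\succeq(1-\eta)\sQ_T[\gamma]$.
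\item[(ii)] In operator norm, $\sQ^\eta_T[\gamma](t)$ is $4\kappa$-Lipschitz in $t$, and
\[
 \|\sQ^\eta_T[\gamma](t)-\sQ^\eta_T[\gamma'](t)\|_{\rm op}^2
 \le4\int_0^T\|\gamma^{1/2}-\gamma'^{1/2}\|^2 .
\]
\item[(iii)] Let $\gamma$ be continuous. Let $\alpha_L(t)\in\R^r$ be determined by the path $S$,
with $\int_0^T\E\|\alpha_L-\gamma^{1/2}X\|^2\to0$ as $L\to\infty$. Write $P_L[\alpha]$ for the law
of $(V,S,z)$, where $z_\ell=\delta^{-1/2}\int_{I_\ell}\alpha+G_\ell$. Then
$\|P_L[\alpha_L]-P_L[\gamma^{1/2}X]\|_{\rm TV}\to0$. Under $P_L[\alpha_L]$, the second moment
matrix of $\E\{X(t)\mid V,z\}$ tends to $\sQ^\eta_T[\gamma](t)$, uniformly in $t$.
\item[(iv)] If $\gamma,\gamma'$ are continuous, then
$i_T(\gamma')-i_T(\gamma)\le\frac12\int_0^T\<\gamma'-\gamma,\rho-\sQ_T[\gamma]\>$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The channel $\gamma'$ is equivalent to independent channels $\gamma$ and $\gamma'-\gamma$.
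Conditioning on more data increases the second moment matrix of a conditional mean. The bound
with $1-\eta$ comes from keeping only the event that $V$ is not erased. For a unit vector $a$,
the function $\<a,x\>$ is nonzero and $e^{t\sL}$ is invertible. Hence
$a^\sT\sQ_T[0](t)a=\|e^{t\sL}\<a,x\>\|_{L^2(\pi)}^2>0$.

(ii) The first claim follows from $\E\|X(t)-X(t')\|\le2\kappa|t-t'|$. For the second, note that
$a^\sT(\rho-\sQ^\eta_T[\gamma](t))a$ is the minimum, over estimators with values in $[-1,1]$, of an
expected loss with values in $[0,4]$. It therefore changes by at most four times the total
variation distance between the two laws of $(V,S,y)$. Their relative entropy is at most
$\frac12\int\|\gamma^{1/2}-\gamma'^{1/2}\|^2$, and Pinsker's inequality applies.

(iii) By Cauchy--Schwarz, the relative entropy between the two laws is at most
$\frac12\int\E\|\alpha_L-\gamma^{1/2}X\|^2$. As in (ii), we may thus assume that
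$\alpha_L=\gamma^{1/2}X$. Then $z$ records the increments of $y$ on a dyadic grid. Martingale
convergence gives the limit for each $t$, and the Lipschitz bound in $t$ makes it uniform.

(iv) For a bounded vector $\xi$ and a standard Gaussian vector $G$, the function
$\Gamma\mapsto I(\xi;\Gamma^{1/2}\xi+G)$ is concave on positive semidefinite matrices, with gradient
$\frac12\E\,{\rm Cov}(\xi\mid\Gamma^{1/2}\xi+G)$ \cite{pp,rpd}. Apply this conditionally on $S(0)$,
with $\xi=(X(t_\ell))_{\ell\le L}$ and $\Gamma=\delta\,{\rm diag}(\gamma(t_\ell))_{\ell\le L}$.
The tangent inequality is a Riemann-sum version of (iv), and its right side converges by (iii).
Integrating the gradient along $s\Gamma$, $0\le s\le1$, and using (iii) again, we see that the
discrete mutual information tends to $\frac12\int_0^1\int_0^T\<\gamma,\rho-\sQ_T[s\gamma]\>\,\d t\,\d s$.
This equals $i_T(\gamma)$ by the identity of \cite{gsv}.
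\end{proof}

\subsection{Proof of Proposition \ref{prop:amp}}

We use the following case of \cite[Theorem 2]{rr}. It is obtained by taking no spike, taking
block projections as reweighting matrices, and conditioning on the $\xi_i$.

\begin{quote}
Let $W_1,\dots,W_L$ be independent GOE matrices with off-diagonal variance $1/n$, and let
$\xi_1,\dots,\xi_n$ be i.i.d.\ and independent of them. Let $g^k(w,\xi)\in(\R^r)^L$ be bounded and
uniformly Lipschitz in $w$, with $g^0$ independent of $w$. Define
\[
 \bar u^k_i=g^k(w^k_i,\xi_i),\qquad
 w^{k+1}_\ell=W_\ell\bar u^k_\ell-\bar u^{k-1}_\ell(\bar b^k_\ell)^\sT,\qquad \bar u^{-1}=0 .
\]
Here $\bar b^k_\ell=\E\,\partial_{w_\ell}g^k_\ell(G^k,\xi)$. The vector $G^{k+1}$ is independent of
$\xi$ and has independent centered Gaussian blocks, with covariances
$\E\{g^k_\ell(G^k,\xi)g^k_\ell(G^k,\xi)^\sT\}$. Then
$n^{-1}\sum_i\psi(w^k_i,\xi_i)\to\E\psi(G^k,\xi)$ in probability, for every bounded $\psi$ that is
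uniformly Lipschitz in $w$.
\end{quote}

Fix $L$ such that the matrices $\nu^j_\ell$, $j\le k$, are invertible. By \eqref{eq:model},
\begin{align}
 A_\ell u=W_\ell u+\sqrt{\lambda/\delta}\int_{I_\ell}\bX(t)\,\frac{\bX(t)^\sT u}{n}\,\d t,\label{eq:split}
\end{align}
with independent GOE matrices $W_\ell$. Take $\xi=(V,S)$, and let $h^k(\xi)$ be the integral term
in the definition of $Z^k$ in \eqref{eq:se}. Choose $g^0_\ell=U^0_\ell$ and
$g^k_\ell(w,\xi)=(\nu^k_\ell)^{-1/2}f^k_\ell(w+h^k(\xi);V)$. All the Gaussian blocks then have
identity covariance, and $\bar b^k_\ell=b^k_\ell$.

We show by induction that $n^{-1}\|u^k-\bar u^k\|^2\to0$ in probability. The two sides agree for
$k=0$. Suppose the claim holds up to $k$. The quoted theorem gives
$n^{-1}(u^k_\ell)^\sT\bX(t)\to\E\{U^k_\ell X(t)^\sT\}$ for each $t$, and these matrices are uniformly
bounded. We can therefore pass to the limit inside the integral in \eqref{eq:split}. Since
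$\|W_\ell\|_{\rm op}\le3$ with probability tending to one, we obtain
$n^{-1}\sum_i\|z^{k+1}_i-w^{k+1}_i-h^{k+1}(\xi_i)\|^2\to0$. The denoisers are Lipschitz, which
completes the induction. Expanding the square in the error now gives, for $t\in I_\ell$,
\begin{align}
 \lim_{n\to\infty}{\sf MSE}^{k,L}_n(t)=\|\nu^k_\ell\|^2-2\|\E\{\hX^k_\ell X(t)^\sT\}\|^2+\|\rho\|^2 .
 \label{eq:mseL}
\end{align}

Next let $L\to\infty$. We claim that both $\nu^k_\ell$ and $\E\{\hX^k_\ell X(t)^\sT\}$ differ from
$q^k(t)$ by $o(1)$, uniformly in $\ell$ and $t\in I_\ell$. By Lemma \ref{lem:single}(i) and (ii),
$q^k$ is continuous and positive definite on $[0,T]$. The claim thus also shows that $\nu^k_\ell$ is
invertible for large $L$. For $k=0$ it follows from $\E\|X(t)-X(t_\ell)\|\le2\kappa\delta$.
Assume it for $k$, and define on $I_\ell$
\[
 \alpha_L(t)=\sqrt\lambda\,\E\{U^k_\ell X(t)^\sT\}X(t),\qquad
 \alpha'_L(t)=(\lambda\nu^k_\ell)^{1/2}X(t_\ell).
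\]
Both satisfy the hypothesis of Lemma \ref{lem:single}(iii) with $\gamma=\lambda q^k$. The law of
$(V,S,Z^{k+1})$ is $P_L[\alpha_L]$, while \eqref{eq:denoiser} is the posterior mean under
$P_L[\alpha'_L]$. Under the latter law, $\E\{f^{k+1}_\ell(f^{k+1}_\ell)^\sT\}$ equals
$\E\{f^{k+1}_\ell X(t_\ell)^\sT\}$, and both are $q^{k+1}(t_\ell)+o(1)$. The two laws are $o(1)$ apart in
total variation and all the variables are bounded, so the claim follows for $k+1$.
Substituting it in \eqref{eq:mseL} proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop:unique}}

Here $\eta=0$, and we write $\sQ=\sQ_T$. The central fact is that shifting a profile toward
the known initial state strictly helps.

\begin{lemma}\label{lem:shift}
Let $0<h\le T$, and suppose that $\gamma(t+h)\preceq\gamma'(t)$ for $t\in[0,T-h]$. Then
$\sQ[\gamma](t+h)\prec\sQ[\gamma'](t)$ for all $t\in[0,T-h]$.
\end{lemma}

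\begin{proof}
Run the channel with profile $\gamma$, and let ${\cal G}=\sigma(S(0),y_{[0,T]})$. Put
$m'=\E\{X(t+h)\mid{\cal G},S(h)\}$. By the Markov property, $m'$ depends only on $S(h)$ and the
increments of $y$ on $[h,T]$. Stationarity and Lemma \ref{lem:single}(i) give
\[
 \sQ[\gamma](t+h)+\E\,{\rm Cov}(m'\mid{\cal G})=\E\{m'm'^\sT\}
 =\sQ_{T-h}[\gamma(\cdot+h)](t)\preceq\sQ[\gamma'](t).
\]
So it suffices to prove that $\<a,m'\>$ has positive conditional variance for each $a\ne0$.

The chain is irreducible, $h>0$, and the likelihood is positive. Hence $S(h)$ has full support
given ${\cal G}$. We must show that $\<a,m'\>$ is a non-constant function of $S(h)$. For $v\le w$, let
\[
 K_{v,w}(s,s')=\E_S\Big\{{\bf 1}_{S(w)=s'}\exp\Big(\int_v^w\<\gamma^{1/2}X,\d y\>
 -\frac12\int_v^w\<X,\gamma X\>\,\d\tau\Big)\,\Big|\,S(v)=s\Big\},
\]
where only the chain is averaged. Put $K=K_{h,t+h}$ and $\beta=K_{t+h,T}{\bf 1}$. The vector $\beta$
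has positive entries, and by Bayes' rule
\[
 \<a,m'\>=\frac{K(\<a,x\>\beta)(s)}{K\beta(s)}\qquad\text{on }\{S(h)=s\}.
\]
As a function of $w$, the matrix $K_{h,w}$ starts at the identity and solves the linear equation
$\d K=K(\sL\,\d w+\sum_{j\le r}D_j\,\d y_j)$, with $D_j={\rm diag}((\gamma^{1/2}x)_j)$. By It\^o's
formula its determinant is an exponential, so $K$ is almost surely invertible. If the ratio above
were equal to $c$ for all $s$, then $K((\<a,x\>-c)\beta)=0$, and hence $\<a,x\>\equiv c$.
This is impossible because $X$ has a nonsingular covariance.
\end{proof}

\emph{Existence.} By Lemma \ref{lem:single}(i), the iterates of $q\mapsto\sQ[\lambda q]$ increase
when started from $0$ and decrease when started from $\rho$. By part (ii), both sequences converge
uniformly, and their limits are fixed points.

\emph{Uniqueness.} Let $p$ and $q$ be fixed points. Both are Lipschitz. Call $h\in[0,T]$ \emph{good}
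if $p(t+h)\preceq q(t)$ for all $t\in[0,T-h]$. The set of good values is closed. It contains $T$,
because $q(0)=\rho$. If $h>0$ is good, Lemma \ref{lem:shift} with $\gamma=\lambda p$ and
$\gamma'=\lambda q$ gives $p(t+h)\prec q(t)$ on the compact interval $[0,T-h]$. By uniform continuity,
all values slightly smaller than $h$ are then good. It follows that every $h\in[0,T]$ is good.
Taking $h=0$ and exchanging $p$ and $q$ gives $p=q$. Taking $p=q$ shows that the fixed point is
non-increasing in $t$.

Since $0\preceq\sQ[\gamma]\preceq\rho$, the iteration started from any profile is squeezed between
the two monotone sequences. It therefore converges uniformly to $q_{\lambda,T}$. The fixed points
are uniformly Lipschitz in $t$. If $\lambda_j\to\lambda$, every uniform limit point of
$q_{\lambda_j,T}$ is a fixed point for $\lambda$, by Lemma \ref{lem:single}(ii). Uniqueness then gives
continuity in $\lambda$.

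\emph{The area identity.} For a continuous profile $\gamma$, put $\gamma^+=\lambda\sQ[\gamma]$.
Lemma \ref{lem:single}(iv) gives
\begin{align*}
 \cP_\lambda(\gamma^+)-\cP_\lambda(\gamma)
 &\le\frac1{4\lambda}\int_0^T\Big(\|\lambda\rho-\gamma^+\|^2-\|\lambda\rho-\gamma\|^2
   +2\<\gamma^+-\gamma,\lambda\rho-\gamma^+\>\Big)\\
 &=-\frac1{4\lambda}\int_0^T\|\gamma^+-\gamma\|^2\le0 .
\end{align*}
The same part of the lemma shows that $\cP_\lambda$ is continuous under uniform convergence.
Iterating, we find $\cP_\lambda(\lambda q_{\lambda,T})\le\cP_\lambda(\gamma)$, which is the first equality
in \eqref{eq:area}. Using $\lambda q_{\lambda,T}$ as a trial profile at $\lambda'$ then gives
\[
 \Phi(\lambda',T)-\Phi(\lambda,T)\le\frac{\lambda'-\lambda}4
 \int_0^T\Big(\|\rho\|^2-\frac\lambda{\lambda'}\|q_{\lambda,T}\|^2\Big).
\]
Exchange $\lambda$ and $\lambda'$, and use continuity of the fixed point. We obtain
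$\partial_\lambda\Phi=\frac14\int_0^T(\|\rho\|^2-\|q_{\lambda,T}\|^2)$. Finally,
$0\le\Phi(\lambda,T)\le\cP_\lambda(0)\le\lambda T/4$, so integration from $0$ proves \eqref{eq:area}.\qed

\subsection{Proof of Proposition \ref{prop:info}}\label{sec:info}

Let $e_t=\rho-\sQ_t[\lambda\rho](t)$ be the filtering error covariance of a single chain with known
initial state and constant profile $\lambda\rho$. We first show that
\begin{align}
 \liminf_{n\to\infty}M_n(\lambda;t,t)\ge\|\rho\|^2-\|\rho-e_t\|^2 .\label{eq:genie}
\end{align}
By exchangeability it suffices to consider the entry $\<X_1(t),X_2(t)\>$. Reveal the paths
$S_3,\dots,S_n$, which can only lower the error. Replace $Y_{11},Y_{12},Y_{22}$ by pure noise.
This changes the joint law by $O(1/n)$ in relative entropy, and so changes the error by $o(1)$.
Conditionally on the revealed paths, the remaining data are equivalent to independent copies
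of the channel \eqref{eq:single} for $S_1$ and $S_2$. Their common profile is
\[
 \gamma_n(\tau)=\frac\lambda n\sum_{j\ge3}X_j(\tau)X_j(\tau)^\sT .
\]
The resulting error is $\|\rho\|^2-\E\|\sQ_t[\gamma_n](t)\|^2$. For each $\tau$, we have
$\gamma_n(\tau)\to\lambda\rho$ almost surely and boundedly. Lemma \ref{lem:single}(ii) now gives
\eqref{eq:genie}.

By \eqref{eq:immse}, Fatou's lemma and the identity
$i_T(\lambda\rho)=\frac\lambda2\int_0^T\<\rho,e_t\>\,\d t$,
\[
 \liminf_{n\to\infty}I_n(\lambda,T)\ge i_T(\lambda\rho)-\frac\lambda4\int_0^T\|e_t\|^2\,\d t .
\]
Also $i_T(\lambda\rho)=\cP_\lambda(\lambda\rho)\ge\Phi(\lambda,T)$. It is thus enough to prove that
$\tr\,e_t=O(\lambda^{-1}\log\lambda)$, uniformly in $t$.

Let $s$ be the least eigenvalue of $\lambda\rho$, and degrade the channel to the profile $s{\rm I}_r$.
Let $\Delta$ be the least distance between distinct points of $x(\cS)$, and fix a window length $w$.
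For $t<w$, estimate $X(t)$ by $X(0)$. For $t\ge w$, round $(y(t)-y(t-w))/(w\sqrt s)$ to the nearest
point of $x(\cS)$. This estimate is wrong only if the chain jumps in the window or the noise exceeds
$\Delta/2$. Therefore
\[
 \tr\,e_t\le4\big(\kappa w+2r\,e^{-sw\Delta^2/(8r)}\big).
\]
The choice $w=8r\log s/(s\Delta^2)$ gives the required bound.\qed

\section{Proof of Theorem \ref{thm:intro}}\label{sec:steady}

\subsection{Forgetting the initial state}

Write $F_n(T)=M_n(\lambda;T,T)$. Let $F_n^\circ(T)$ be the Bayes error at time $T$ given only
$Y_{[0,T]}$, and put $H=H(\pi)$. By stationarity and the Markov property, $F_n$ is non-decreasing,
$F_n^\circ$ is non-increasing, and $F_n(T)\le\sF_n(\lambda)\le F_n^\circ(T)$. The identity of
\cite{duncan}, with and without conditioning on the initial states, gives
\[
 \frac\lambda4\int_0^T(F_n^\circ-F_n)=\frac1n\,I\big((S_i(0))_{i\le n};Y_{[0,T]}\big)\le H .
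\]
The integrand is non-increasing. Hence, for every $n$,
\begin{align}
 0\le\sF_n(\lambda)-F_n(T)\le F_n^\circ(T)-F_n(T)\le\frac{4H}{\lambda T}.\label{eq:forget}
\end{align}
The same comparison for one chain gives, for every constant profile $\gamma$,
\begin{align}
 \frac T2\<\gamma,e(\gamma)\>-H\le i_T(\gamma)\le\frac T2\<\gamma,e(\gamma)\> .\label{eq:rate}
\end{align}
In particular, $\<\gamma,e(\gamma)\>$ is a uniform limit of continuous functions of $\gamma$.
So the minimum in \eqref{eq:formula} is attained, and $\sF$ is continuous.

By Theorem \ref{thm:main}, $F_n(T)$ converges to $F(T)=\|\rho\|^2-\|q_{\lambda,T}(T)\|^2$, which is
non-decreasing in $T$. The same theorem and \eqref{eq:immse} give
$\Phi(\lambda,T)=\frac\lambda4\int_0^TF$. Together with \eqref{eq:forget}, this shows that
\begin{align}
 \lim_{n\to\infty}\sF_n(\lambda)=\sup_{T>0}F(T)=\lim_{T\to\infty}\frac{4\Phi(\lambda,T)}{\lambda T}.
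 \label{eq:limit}
\end{align}

\subsection{The single-letter formula}

Constant trial profiles and \eqref{eq:rate} give $\Phi(\lambda,T)\le\lambda T\sF(\lambda)/4$.
For the reverse bound, take $T=J\tau$ with $J$ an integer. Write $q=q_{\lambda,T}$ and $q_j=q(j\tau)$.
On the $j$th block $[(j-1)\tau,j\tau]$, Proposition \ref{prop:unique} gives
$q_j\preceq q(t)\preceq q_{j-1}$. Since $\|\rho-q_j\|\le\tr\,\rho\le1$, on this block
\[
 \|\rho-q(t)\|^2\ge\|\rho-q_j\|^2-2\,\tr(q_{j-1}-q_j).
\]
Expand $i_T(\lambda q)$ over the blocks by the chain rule. In the $j$th term, condition also on
$S((j-1)\tau)$ and lower the profile to $\lambda q_j$. Neither step increases the term. By the Markov
property and \eqref{eq:rate},
\[
 i_T(\lambda q)\ge\sum_{j=1}^Ji_\tau(\lambda q_j)
 \ge\frac{\lambda\tau}2\sum_{j=1}^J\<q_j,e(\lambda q_j)\>-JH .
\]
The traces telescope, and we obtain
\[
 \Phi(\lambda,T)=\cP_\lambda(\lambda q)\ge\frac{\lambda T}4\,\sF(\lambda)-JH-\frac{\lambda\tau}2 .
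\]
Divide by $T$, and let first $J\to\infty$ and then $\tau\to\infty$. The common value in
\eqref{eq:limit} is therefore $\sF(\lambda)$, which proves part (a).

\subsection{Partially known initial states}

Put $\lambda'=(1-\eta)\lambda$. Let $q^k$ be the recursion \eqref{eq:secont} with parameters
$(\lambda,\eta)$, and let $p^k$ be the recursion with parameters $(\lambda',0)$.
Lemma \ref{lem:single}(i) gives $q^0\succeq(1-\eta)p^0$, and inductively
\[
 q^{k+1}\succeq(1-\eta)\sQ_T[\lambda q^k]\succeq(1-\eta)\sQ_T[\lambda'p^k]=(1-\eta)p^{k+1}.
\]
By Proposition \ref{prop:unique}, $p^k\to q_{\lambda',T}$. Using \eqref{eq:limit} and part (a) at
$\lambda'$, we conclude that
\[
 \limsup_{k\to\infty}\big(\|\rho\|^2-\|q^k(T)\|^2\big)
 \le\|\rho\|^2-\|q_{\lambda',T}(T)\|^2+2\eta\le\sF(\lambda')+2\eta .
\]
Choose $k$ large and then $L$ large, both independently of $n$. Proposition \ref{prop:amp} gives
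part (b).\qed

\end{document}
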